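\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\ii}{\mathfrak i}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Einstein metrics with small isotropy on $F_4$]
{Non-naturally reductive Einstein metrics with small isotropy on the compact Lie group $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct eighteen new non-naturally reductive left invariant Einstein metrics on $F_4$. One of them has isotropy algebra $\su(2)$. It comes from a general result: every maximal subalgebra of a compact simple Lie algebra, except $\uu(n-1)\subset\su(n)$, is the isotropy algebra of a left invariant Einstein metric.
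\end{abstract}

\maketitle

\section{Introduction}
An Einstein metric is a Riemannian metric whose Ricci tensor is a constant multiple of the metric. We refer to \cite{Be} for the general theory and to \cite{BWZ,WZ} for the compact homogeneous case.

Jensen \cite{Je} and D'Atri and Ziller \cite{DZ} found many naturally reductive Einstein metrics on compact simple Lie groups, and \cite{DZ} asks for left invariant Einstein metrics that are not naturally reductive. Examples were given in \cite{Mo} on $SU(n)$, $n\ge6$, and in \cite{AMS} on most of the other groups. The first example on $F_4$ is due to Chen and Liang \cite{CL}. Chrysikos and Sakane \cite{CS} added five, and Chen, Chen and Deng \cite{CCD} report six more. These metrics are invariant, respectively, under the subalgebras
\begin{equation}\label{old}
\so(8),\qquad \su(3)\oplus\su(2)\oplus\uu(1),\qquad \so(5)\oplus2\,\su(2),
\end{equation}
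all of which have rank $4$ and dimension at least $12$. We know of no other examples on $F_4$.

The \emph{isotropy algebra} of a left invariant metric on $G$ consists of the $X\in\g$ for which $\ad X$ is skew-symmetric. We prove the following theorem.

\begin{theorem}\label{main}
The group $F_4$ carries $18$ pairwise non-homothetic, non-naturally reductive left invariant Einstein metrics with the following symmetry.
\begin{center}
\begin{tabular}{l|ccccc}
isotropy algebra&$\su(2)$&$2\,\su(2)$&$3\,\su(2)$&$\su(2)\oplus\su(3)$&$4\,\su(2)$\\ \hline
dimension of the isometry group&$55$&$58$&$61$&$63$&$64$\\
number of metrics&$1$&$2$&$8$&$6$&$1$
\end{tabular}
\end{center}
None of them is homothetic to a metric in \cite{CCD,CL,CS}.
\end{theorem}

This more than doubles the number of known examples and realizes isotropy of each rank from $1$ to $4$. It lowers the isotropy dimension from $12$ to $3$, the least possible for a non-abelian algebra. We do not decide whether abelian isotropy can occur on $F_4$, or whether $F_4$ has infinitely many left invariant Einstein metrics.

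The first metric in the table is a special case of our second theorem.

\begin{theorem}\label{max}
Let $G$ be a compact connected simple Lie group and $\h$ a maximal proper subalgebra of $\g$. Then $\h$ is the isotropy algebra of a left invariant Einstein metric on $G$ if and only if $(\g,\h)$ is not isomorphic to $(\su(n),\uu(n-1))$, $n\ge2$. If $\h$ is simple and its Casimir operator on $\g/\h$ is not scalar, then no such metric is naturally reductive.
\end{theorem}

Isotropy irreducible pairs were treated in \cite{DZ,Je}, where the metrics are naturally reductive. Wang and Ziller \cite{WZ} obtained an Einstein metric on the quotient $G/H$ by a maximal subgroup as a maximum of the scalar curvature. On $G$ itself the scalar curvature is unbounded, and we use instead the mountain pass method of B\"ohm, Wang and Ziller \cite{BWZ}, with the bi-invariant metric as one end of the paths.

\section{Known results on left invariant metrics}
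Let $G$ be a compact connected simple Lie group and $B$ the negative of the Killing form of $\g$. Orthogonality always refers to $B$. We identify a left invariant metric $B(P\,\cdot,\cdot)$ with the positive definite symmetric operator $P$. Its isotropy algebra is
$$\ii(P)=\{X\in\g\mid[\ad X,P]=0\}.$$

\begin{theorem}[\cite{DZ}]\label{natural}
If $P$ is naturally reductive, then there is a subalgebra $\mathfrak l\subset\ii(P)$ such that $P$ is scalar on $\mathfrak l^\perp$. In particular, $P$ is scalar on $\ii(P)^\perp$.
\end{theorem}

\begin{theorem}[\cite{OT}]\label{iso}
The identity component of the isometry group of $(G,P)$ lies in the group generated by left and right translations. Thus its Lie algebra is $\g\oplus\ii(P)$.
\end{theorem}

If $\ii(P)\ne\g$, the first summand is the only ideal isomorphic to $\g$. A homothety between two such metrics that fixes the identity therefore normalizes the left translations, and so it is an automorphism of $G$. Hence $\ii(P)$ up to isomorphism, and the spectrum of $P$ on $\ii(P)^\perp$ up to a common factor, are homothety invariants.

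Let $\{e_i\}$ be an orthonormal eigenbasis of $P$ with eigenvalues $p_i$. Put $c_{ijk}=B([e_i,e_j],e_k)$, so that $\sum_{i,j}c_{ijk}^2=1$, and put
$$\rho(x;y,z)=\frac{x^2-(y-z)^2}{xyz}.$$
The usual curvature formulas can be written as follows.

\begin{lemma}[\cite{AMS,WZ}]\label{ricci}
The Ricci curvature and the scalar curvature of $P$ satisfy
$$\frac{\mathrm{Ric}(e_k,e_k)}{p_k}=\frac14\sum_{i,j}c_{ijk}^2\,\rho(p_k;p_i,p_j),\qquad
S(P)=\frac12\sum_k\frac1{p_k}-\frac14\sum_{i,j,k}c_{ijk}^2\frac{p_k}{p_ip_j}.$$
\end{lemma}

Let $\mathcal M$ be the symmetric space of metrics with $\det P=1$. The critical points of $S$ on $\mathcal M$ are the Einstein metrics in $\mathcal M$. We need the Palais--Smale condition for the homogeneous space $G/\{e\}$.

\begin{theorem}[{\cite[Theorem A]{BWZ}}]\label{PS}
Let $P_\nu\in\mathcal M$ satisfy $S(P_\nu)\to c\in(0,\infty)$ and $|\operatorname{grad}S(P_\nu)|\to0$. Then $(P_\nu)$ has a convergent subsequence.
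\end{theorem}

For $A$ in the space $\mathrm{sym}_0(\g)$ of traceless symmetric operators, Lemma~\ref{ricci} gives
\begin{equation}\label{hess}
\frac{d^2}{ds^2}\Big|_{s=0}S(e^{sA})=\frac14\Big(|A|^2-\sum_i|[\ad e_i,A]|^2\Big)
=\frac14\operatorname{tr}\big(A(A-\mathrm{Cas}\,A)\big).
\end{equation}
Here $\mathrm{Cas}$ is the Casimir operator of $(\g,B)$ on $\mathrm{sym}_0(\g)$, whose spectrum is known.

\begin{lemma}[{\cite{Ko}, \cite[Section 5]{La}}]\label{stable}
The operator $\mathrm{Cas}$ is greater than $1$ on every irreducible summand of $\mathrm{sym}_0(\g)$, with one exceptional summand for $\su(n)$, $n\ge3$, and one for $\spp(n)$, $n\ge2$. This summand is isomorphic to the module of traceless Hermitian operators on $\mathbb C^n$, respectively $\mathbb H^n$.
\end{lemma}

For $\su(n)$ the eigenvalues lie among $1$ and $2\pm\frac2n$. For $\spp(n)$ they are $\frac n{n+1}$, $\frac{2n+1}{n+1}$ and $\frac{2n+4}{n+1}$. For $\mathfrak f_4$ the smallest one is $\frac{13}9$.

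\section{Einstein metrics associated with a maximal subalgebra}
Let $\h$ be a maximal proper subalgebra of $\g$, let $H$ be the corresponding connected subgroup, and put $\m=\h^\perp$. By maximality, an $\Ad(H)$-invariant metric that is not bi-invariant has isotropy algebra $\h$. We call
$$\big(\su(p+q),\mathfrak s(\uu(p)\oplus\uu(q))\big),\qquad\big(\spp(p+q),\spp(p)\oplus\spp(q)\big)\qquad(p,q\ge1)$$
the \emph{Grassmann pairs}.

\begin{proposition}\label{pass}
If $(\g,\h)$ is not isomorphic to a Grassmann pair, then $G$ has an $\Ad(H)$-invariant Einstein metric that is not bi-invariant.
\end{proposition}
\begin{proof}
The fixed point set $\mathcal M^H$ is a complete totally geodesic submanifold of $\mathcal M$, and $\operatorname{grad}S$ is tangent to it. So the critical points of $S|_{\mathcal M^H}$ are Einstein, and Theorem~\ref{PS} holds on $\mathcal M^H$.

If $\g$ is $\su(n)$ or $\spp(n)$, then $\h$ is irreducible on $\mathbb C^n$ or $\mathbb H^n$, since otherwise maximality would give a Grassmann pair. Hence $\h$ commutes with no nonzero traceless Hermitian operator. By \eqref{hess} and Lemma~\ref{stable}, the identity $I$ is in all cases a strict local maximum of $S|_{\mathcal M^H}$.

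The algebra $\h$ is not abelian. Indeed, a Cartan subalgebra is maximal only in $\su(2)$, where it gives a Grassmann pair. For $0<y\le1$ let $P_y\in\mathcal M^H$ equal $y$ on $\h$ and $z=y^{-\dim\h/\dim\m}$ on $\m$. By Lemma~\ref{ricci},
$$4S(P_y)=\frac{\kappa_1}y+\frac{\kappa_2}z+\kappa_3\Big(\frac4z-\frac y{z^2}\Big),$$
where $\kappa_1,\kappa_2,\kappa_3$ are the sums of $c_{ijk}^2$ over $\h\times\h\times\h$, $\m\times\m\times\m$ and $\h\times\m\times\m$. Since $\kappa_1>0$ and $y\le z$, we have $S(P_y)>0$, and $S(P_y)\to\infty$ as $y\to0$.

Fix $y_0$ with $S(P_{y_0})>S(I)$, and put
$$c=\sup_\gamma\min_{P\in\gamma}S(P),$$
where $\gamma$ runs over the paths in $\mathcal M^H$ from $I$ to $P_{y_0}$. The path $P_y$ shows that $c>0$. Every path crosses a fixed small sphere around $I$, so $c<S(I)$. By Theorem~\ref{PS} and the mountain pass theorem, $c$ is a critical value. A critical point at this level is different from $I$.
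\end{proof}The Grassmann pairs are symmetric and fall under the equations of \cite{DZ}; see also \cite{Mu}. We include the computation because it locates the exception.

\begin{proposition}\label{grass}
For a Grassmann pair, $G$ has an $\Ad(H)$-invariant Einstein metric that is not bi-invariant if and only if the pair is not $(\su(n),\uu(n-1))$.
\end{proposition}
\begin{proof}
Let $n=p+q$. An invariant metric is scalar on $\m$, on the center of $\h$ and on each simple ideal of $\h$. Normalize it to be $1$ on $\m$.

Let $\g=\su(n)$ and $p\ge q$, with coefficients $t$ on the center, $y_1$ on $\su(p)$ and $y_2$ on $\su(q)$. The Einstein equations are
$$nt=\frac p{y_1}+qy_1=\frac q{y_2}+py_2=2n-\frac{p^2-1}py_1-\frac{q^2-1}qy_2-\frac{nt}{pq},$$
where a member belonging to $\su(1)$ is omitted. For $p=q=1$ they give $t=1$. For $p>q=1$, eliminating $t$ gives $y_1+y_1^{-1}=2$, so $y_1=t=1$. For $q\ge2$, put $y_1=ps$, $y_2=qs$ and $nt=s^{-1}+pqs$. The remaining equation is
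$$(n^2-pq-1)s^2-2ns+1+\frac1{pq}=0.$$
Its discriminant is $4(p^2-1)(q^2-1)/(pq)>0$. So it has two positive roots, and at most one of them gives the bi-invariant metric.

Let $\g=\spp(n)$ and $p\le q$. The equations are
$$\frac{p+1}{y_1}+qy_1=\frac{q+1}{y_2}+py_2=2n+2-\big(p+\tfrac12\big)y_1-\big(q+\tfrac12\big)y_2.$$
As $(p+1)q\ge(q+1)p$, the first equation has positive roots $y_2$ for every $y_1>0$. Take the smaller one, and let $f(y_1)$ be the first member minus the third. Then $f$ is continuous, $f(1)=0$, and $f\to\infty$ as $y_1\to0$. Moreover,
$$f'(1)=p+\tfrac12-\big(p-\tfrac12\big)\frac{q-p-1}{q-p+1}>0.$$
Hence $f$ has a zero in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
The first assertion follows from Propositions~\ref{pass} and~\ref{grass}. Let $\h$ be simple, and suppose that $P$ is a naturally reductive Einstein metric with $\ii(P)=\h$. By Theorem~\ref{natural}, $P$ is a scalar $z$ on $\m$. On $\h$ it is a scalar $y\ne z$. Let $C=-\sum_{e_i\in\h}(\ad e_i)^2$. For $e\in\m$ with $B(e,e)=1$, Lemma~\ref{ricci} gives
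$$4\,\mathrm{Ric}(e,e)=1+2\Big(1-\frac yz\Big)B(Ce,e).$$
So $C$ is scalar on $\m$.
\end{proof}

\begin{corollary}\label{principal}
Each of the groups $G=F_4$, $E_7$, $E_8$, $Sp(n)$ with $n\ge3$, and $SO(2n+1)$ with $n\ge4$ has a non-naturally reductive left invariant Einstein metric with isotropy algebra $\su(2)$. Its isometry group has dimension $\dim G+3$.
\end{corollary}
\begin{proof}
In these Lie algebras the principal $\su(2)$ is maximal \cite{Dy}. By \cite{Kos}, $\m$ is a sum of irreducible modules of dimensions $2m+1$, where $m$ runs over the exponents of $\g$ other than $1$. For $F_4$ these are $5,7,11$, and in every case at least two of them are different. The eigenvalues of $C$ are proportional to $m(m+1)$, so $C$ is not scalar. Apply Theorems~\ref{max} and~\ref{iso}.
\end{proof}

\section{The Ricci curvature for five decompositions of $F_4$}
From now on $G=F_4$. We use subgroups $H$ for which
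$$\g=\bigoplus_a\h_a\oplus\bigoplus_k\m_k,\qquad\h=\bigoplus_a\h_a,$$
is a sum of pairwise inequivalent irreducible $H$-modules. An $\Ad(H)$-invariant metric is a scalar $t_a$ on $\h_a$ and a scalar $x_k$ on $\m_k$. Its Ricci operator is also scalar on each summand.

For three summands, let $N$ be $9$ times the sum of the corresponding squared structure constants. Write $d_k=\dim\m_k$, $\alpha_a=N_{aaa}/\dim\h_a$ and $\beta_{ak}=N_{akk}/\dim\h_a$. Numerical indices on $N$ always refer to the $\m_k$. By Lemma~\ref{ricci}, $36$ times the Ricci operator has on $\h_a$ the eigenvalue
\begin{equation}\label{ideal}
\frac{\alpha_a}{t_a}+q_at_a,\qquad\text{where } q_a=\sum_k\frac{\beta_{ak}}{x_k^2},
\end{equation}
and on $\m_k$ the eigenvalue
\begin{equation}\label{Rk}
R_k=\frac2{d_k}\sum_aN_{akk}\frac{2x_k-t_a}{x_k^2}+\frac1{d_k}\sum_{i,j}N_{ijk}\,\rho(x_k;x_i,x_j).
\end{equation}
The identity $\sum_{i,j}c_{ijk}^2=1$ becomes
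\begin{equation}\label{sum}
\alpha_a+\sum_k\beta_{ak}=9,\qquad2\sum_aN_{akk}+\sum_{i,j}N_{ijk}=9d_k.
\end{equation}
The numbers $\alpha_a$ and $\beta_{ak}$ are proportional to the Dynkin indices of $\h_a$ and $\m_k$ as modules over a simple ideal of $\h_a$. The index of the $n$-dimensional irreducible $\su(2)$-module is proportional to $n^3-n$. The $\su(3)$-modules $8$, $3$, $6$ have indices in the ratio $6:1:5$. Together with \eqref{sum}, this determines all $\alpha_a$ and $\beta_{ak}$ below.

We describe modules by their complexifications, and write $[V]$ for $V\oplus\overline V$. We use the following branching rules \cite{Dy}:
\begin{equation}\label{branch}
\mathfrak f_4=\su(3)\oplus\su(3)'\oplus[(3,\bar6)],\qquad\mathfrak f_4=\g_2\oplus\so(3)\oplus(7,5).
\end{equation}
The pairs $(\alpha,\beta)$ for $\su(3)$, $\su(3)'$, $\g_2$ and $\so(3)$ are $(3,6)$, $(\frac32,\frac{15}2)$, $(4,5)$ and $(\frac14,\frac{35}4)$.

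In the first two cases there are two summands $\m_k$, and we normalize $(x_1,x_2)=(x,1)$.

\medskip\noindent\textbf{Case A.} Let $\h_1=\so(3)\subset\su(3)$ and $\h_2=\su(3)'$. Then $\m_1=(5,1)$ and $\m_2=[(3,6)]$. From \eqref{branch} we get $N_{112}=0$ and $N_{122}=5\cdot6$, and \eqref{sum} gives $N_{111}=0$, $N_{222}=108$. Thus
\begin{gather*}
(\alpha_1,\alpha_2)=\big(\tfrac12,\tfrac32\big),\qquad q_1=\frac5{2x^2}+6,\qquad q_2=\frac{15}2,\\
R_1=\frac6x-\frac{3t_1}{x^2}+6x,\qquad R_2=15-t_1-\frac{10t_2}3-\frac{5x}3.
\end{gather*}

\noindent\textbf{Case B.} Let $\h_1$ be the principal $\su(2)$ of $\g_2$ and let $\h_2=\so(3)$. Then $\m_1=(11,1)$ and $\m_2=(7,5)$. Here $N_{112}=0$ and $N_{122}=11\cdot5$, whence $N_{111}=\frac{143}7$, $N_{222}=\frac{245}2$. Thus
\begin{gather*}
(\alpha_1,\alpha_2)=\big(\tfrac1{14},\tfrac14\big),\qquad q_1=\frac{55}{14x^2}+5,\qquad q_2=\frac{35}4,\\
R_1=\frac{43}{7x}-\frac{15t_1}{7x^2}+5x,\qquad R_2=\frac{29}2-\frac{6t_1}7-\frac{3t_2}2-\frac{22x}7.
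\end{gather*}

In the other cases there are three summands. We normalize $(x_1,x_2,x_3)=(x,u,1)$ and put
$$\rho_1=\rho(x;u,1),\qquad\rho_2=\rho(u;x,1),\qquad\rho_3=\rho(1;x,u).$$

\noindent\textbf{Case C.} Let $\h_1\oplus\h_2=\so(4)\subset\g_2$, with $\h_1$ belonging to a long root, and let $\h_3=\so(3)$. Then
$$\m_1=(1,3,5),\quad\m_2=(2,4,1),\quad\m_3=(2,2,5),\qquad(d_1,d_2,d_3)=(15,8,20).$$
The nontrivial central element of the first $SU(2)$ acts by $-1$ exactly on $\m_2\oplus\m_3$, and $\h\oplus\m_2$ is a subalgebra. So only $N_{123}$, $N_{133}$ and $N_{111}$ can be nonzero. By \eqref{sum} they equal $20$, $35$ and $\frac{35}2$. Thus $(\alpha_1,\alpha_2,\alpha_3)=(2,\frac23,\frac14)$ and
\begin{gather*}
q_1=\frac2{u^2}+5,\qquad q_2=\frac{10}{3x^2}+\frac{10}{3u^2}+\frac53,\qquad q_3=\frac{15}{4x^2}+5,\\
R_1=\frac{41}{6x}-\frac{8t_2+9t_3}{6x^2}+\frac{7x}3+\frac83\rho_1,\qquad
R_2=\frac8u-\frac{3t_1+5t_2}{2u^2}+5\rho_2,\\
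R_3=14-\frac{3t_1+t_2+3t_3+7x}2+2\rho_3.
\end{gather*}

\noindent\textbf{Case D.} Let $\h_1=\su(3)\subset\g_2$ and $\h_2=\so(3)$. Then
$$\m_1=(1,5),\quad\m_2=[(3,1)],\quad\m_3=[(3,5)],\qquad(d_1,d_2,d_3)=(5,6,30).$$
We have $\h_1\oplus\m_2=\g_2$, so $N_{122}=N_{223}=0$. Since $\alpha=4$ for $\g_2$, we get $N_{222}=6\cdot4-16=8$. Next, $\h_2\oplus\m_1=\su(3)'$ is a symmetric decomposition, so $N_{11k}=0$ for all $k$. Nine times the Casimir operator of $\su(3)'$ on $\m_2\oplus\m_3$ is the scalar $8\cdot\frac{15}2/36=\frac53$. As $\h_2$ acts trivially on $\m_2$, it follows that $N_{123}=6\cdot\frac53=10$. Now \eqref{sum} gives $N_{133}=\frac{35}2$, $N_{233}=10$, $N_{333}=70$. Thus $(\alpha_1,\alpha_2)=(3,\frac14)$ and
\begin{gather*}
q_1=\frac1{u^2}+5,\qquad q_2=\frac5{4x^2}+\frac{15}2,\\
R_1=\frac3x-\frac{3t_2}{2x^2}+\frac{7x}2+4\rho_1,\qquad
R_2=\frac{20}{3u}-\frac{8t_1}{3u^2}+\frac{5u}3+\frac{10}3\rho_2,\\
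R_3=\frac{43}3-\frac{8t_1}3-\frac{3t_2}2-\frac{7x}6-\frac{2u}3+\frac23\rho_3.
\end{gather*}

\noindent\textbf{Case E.} Four orthogonal long roots give $\h=\su(2)_0\oplus\dots\oplus\su(2)_3$. The Weyl group of $F_4$ is the automorphism group of the root system $D_4$, so it realizes all permutations of the four factors. Let $H$ be the subgroup of the normalizer of $\h$ that preserves $\h_1=\su(2)_0$, and let $\h_2$ be the sum of the other factors. If $V_i$ is the standard module of $\su(2)_i$, then
$$\m_1=\bigoplus_{1\le i<j\le3}V_i\otimes V_j,\qquad\m_2=V_0\otimes V_1\otimes V_2\otimes V_3,\qquad\m_3=\bigoplus_{i=1}^3V_0\otimes V_i,$$
with $(d_1,d_2,d_3)=(12,16,12)$. The action of the centers of the four factors shows that only $N_{123}$, $N_{133}$ and $N_{111}$ can be nonzero. By \eqref{sum} they equal $24$, $12$ and $12$. Thus $\alpha_1=\alpha_2=2$ and
\begin{gather*}
q_1=\frac4{u^2}+3,\qquad q_2=\frac2{x^2}+\frac4{u^2}+1,\qquad R_1=\frac7x-\frac{3t_2}{x^2}+x+4\rho_1,\\
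R_2=\frac{12}u-\frac{3t_1+9t_2}{2u^2}+3\rho_2,\qquad R_3=10-\frac{3(t_1+t_2)}2-2x+4\rho_3.
\end{gather*}

\begin{lemma}\label{exact}
Suppose that $x\notin\{1,t_1\}$ in Cases A and B, and that $x,u,1$ are distinct in Cases C, D and E. Then $\ii(P)=\h$, and $P$ is not naturally reductive.
\end{lemma}
\begin{proof}
The $H$-module $\ii(P)$ is the sum of $\h$ and some of the $\m_k$, and its elements preserve the eigenspaces of $P$. In Cases A and B, the inclusion $\m_1\subset\ii(P)$ would force $x=t_1$, because $\beta_{11}\ne0$. The inclusion $\m_2\subset\ii(P)$ would force $x=1$, because $N_{122}\ne0$. In the other cases $N_{123}\ne0$, so $\m_k\subset\ii(P)$ would force the coefficients of the other two summands to agree. Hence $\ii(P)=\h$. As $P$ is not scalar on $\h^\perp$, Theorem~\ref{natural} completes the proof.
\end{proof}

\section{New Einstein metrics on $F_4$}
A metric of Section 4 has Einstein constant $\Lambda/36$ if and only if all the numbers \eqref{ideal} and \eqref{Rk} equal $\Lambda$. For $\Lambda>2\sqrt{\alpha_aq_a}$, the equation on $\h_a$ has the two positive solutions
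\begin{equation}\label{roots}
t_a^-=\frac{2\alpha_a}{\Lambda+\sqrt{\Lambda^2-4\alpha_aq_a}},\qquad
t_a^+=\frac{\Lambda+\sqrt{\Lambda^2-4\alpha_aq_a}}{2q_a}.
\end{equation}
The root $t_a^-$ decreases with $\Lambda$ and increases with $q_a$. The opposite holds for $t_a^+$.

In Cases A and B the naturally reductive solutions can be factored out, as for the chains of subalgebras in \cite{AMS,YD}.

\begin{proposition}\label{two}
In each of Cases A and B there are two Einstein metrics with $t_1<x$, one with $x<1$ and one with $x>1$.
\end{proposition}
\begin{proof}
In the two cases, $\alpha_1/t_1+q_1t_1-R_1$ equals respectively
$$\frac{(t_1-x)\big((11+12x^2)t_1-x\big)}{2x^2t_1},\qquad\frac{(t_1-x)\big((85+70x^2)t_1-x\big)}{14x^2t_1}.$$
Define $t_1(x)$ by the vanishing of the second factor, and put $\Lambda(x)=R_1$. Then $\Lambda(x)\ge\frac{63}{11x}+6x$ in Case A and $\Lambda(x)\ge\frac{104}{17x}+5x$ in Case B. In both cases $\Lambda>11>2\sqrt{\alpha_2q_2}$. So $t_2=t_2^-$ is a continuous function of $x>0$, and $0<t_2<2\alpha_2/11$.

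It remains to find zeros of $f(x)=R_1-R_2$. This function tends to $+\infty$ as $x\to0$ and as $x\to\infty$. In the two cases we have
$$f(1)<12+\tfrac1{23}+\tfrac{10}{11}+\tfrac53-15<0,\qquad
f(1)<\tfrac{78}7+\tfrac6{1085}+\tfrac3{44}+\tfrac{22}7-\tfrac{29}2<0.$$
So there is a zero on each side of $1$.
\end{proof}

For the other cases we use the Poincar\'e--Miranda theorem \cite{Ku}. It states that continuous functions $\Phi_1,\Phi_2,\Phi_3$ on a box in $\mathbb R^3$ have a common zero if, for each $k$, the function $\Phi_k$ is positive on one of the two faces normal to the $k$-th axis and negative on the other.

\begin{table}[ht]
\caption{Boxes and bounds on their faces.}\label{boxes}
\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|ccc|ccc|rr|rr|rr}
&Case&signs&$i$&$x$&$u$&$\Lambda$&\multicolumn{2}{c|}{$\Phi_1$}&\multicolumn{2}{c|}{$\Phi_2$}&\multicolumn{2}{c}{$\Phi_3$}\\ \hline
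1&C&$(-,-,-)$&1&$[.50,.62]$&$[.95,1]$&$[14,16]$&$.5$&$-.4$&$-.08$&$.1$&$.2$&$-.6$\\
2&C&$(-,-,+)$&1&$[.32,.39]$&$[.94,.99]$&$[14.8,16.4]$&$.8$&$-.7$&$-.2$&$.2$&$.2$&$-.3$\\
3&C&$(-,+,-)$&1&$[.34,.42]$&$[1.01,1.06]$&$[14.3,15.8]$&$1$&$-.6$&$-.2$&$.1$&$.2$&$-.1$\\
4*&C&$(+,-,+)$&1&$[.45,.53]$&$[.915,.965]$&$[12,13]$&$.1$&$-.1$&$-.07$&$.1$&$.08$&$-.04$\\
5*&C&$(+,+,-)$&1&$[.51,.60]$&$[1.04,1.10]$&$[11.3,12.3]$&$.1$&$-.02$&$-.06$&$.07$&$.07$&$-.02$\\
6*&C&$(-,+,-)$&2&$[1,1.03]$&$[.38,.43]$&$[12.6,13.2]$&$-.1$&$.08$&$.2$&$-.2$&$.05$&$-.07$\\
7&C&$(+,-,-)$&2&$[.88,.96]$&$[.47,.56]$&$[12.4,13.5]$&$-.08$&$.01$&$.1$&$-.06$&$.03$&$-.02$\\
8&C&$(-,+,-)$&2&$[1.33,1.41]$&$[1.54,1.70]$&$[8.2,9.2]$&$-.01$&$.04$&$-.01$&$.02$&$.07$&$-.08$\\ \hline
9&D&$(-,-)$&1&$[.2,.3]$&$[1,1.05]$&$[13,14.5]$&$1$&$-1$&$-.2$&$.4$&$.5$&$-.5$\\
10&D&$(+,-)$&1&$[.33,.45]$&$[1.01,1.06]$&$[10.1,10.8]$&$.2$&$-.1$&$-.2$&$.2$&$.2$&$-.3$\\
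11&D&$(-,-)$&2&$[1.01,1.05]$&$[.42,.50]$&$[12.75,13.15]$&$-.08$&$.1$&$.05$&$-.1$&$.02$&$-.03$\\
12&D&$(-,-)$&1&$[1.7,1.9]$&$[2.05,2.25]$&$[9.5,10.3]$&$-.1$&$.2$&$-.05$&$.06$&$.05$&$-.06$\\ \hline
13&E&$(-,-)$&1&$[.39,.48]$&$[.91,.97]$&$[15,17]$&$.1$&$-.1$&$-.04$&$.06$&$.2$&$-.3$
\end{tabular}
\end{table}

\begin{proposition}\label{three}
For each row of Table~\ref{boxes} there is an Einstein metric of the indicated case with $(x,u,\Lambda)$ in the interior of the indicated box.
\end{proposition}
\begin{proof}
Each $q_a$ is non-increasing in $x$ and $u$. Substituting the three left endpoints shows that $\Lambda^2>4\alpha_aq_a$ on the box. Define $t_a$ by \eqref{roots}, with the $a$-th sign of the row. Take $i$ from the table, let $j=3-i$, and put
$$\overline R=\frac{d_jR_j+d_3R_3}{d_j+d_3},\qquad\Phi_i=R_i-\overline R,\qquad\Phi_j=R_j-R_3,\qquad\Phi_3=\overline R-\Lambda.$$
These are continuous functions of $(x,u,\Lambda)$, and their common zeros give Einstein metrics.

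The two entries under $\Phi_k$ are bounds on the lower and on the upper face for the $k$-th coordinate. A positive entry is a lower bound for $\Phi_k$ on that face, and a negative entry is an upper bound. They are obtained by the following endpoint evaluations.
\begin{enumerate}
\item Substitute the coordinate that is fixed on the face. Enclose each $t_a$ in an interval, using the monotonicity of \eqref{roots}.
\item The function $\Phi_k$ is affine in the $t_a$, and its coefficients are Laurent polynomials in $x$ and $u$. Collect like monomials in each coefficient. In $R_i$, leave the factor $(x_j-1)^2/x_j$ that comes from $\rho_i$ unexpanded.
\item Every term is now monotone in each variable on the box. Bound it at the endpoints, add within each coefficient, multiply by the intervals from (1), and add the results.
\end{enumerate}
For $\Phi_i$ in the three starred rows, first cut the $\Lambda$-interval into pieces of length $0.1$ and apply these steps to each piece.

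For instance, on the first box we have $t_1\in[.132,.156]$, $t_2\in[.043,.052]$, $t_3\in[.015,.019]$, and
\begin{align*}
\Phi_1={}&\Big(\frac{41}{6x}+\frac{29x}6-\frac{90}7\Big)-\frac{108-116x}{21u}-\frac{8(u-1)^2}{3xu}+t_1\frac{15+6u^{-2}}{14}\\
&+t_2\Big(\frac{5+10u^{-2}}{14}-\frac4{3x^2}\Big)+t_3\Big(\frac{15}{14}-\frac3{2x^2}\Big).
\end{align*}
On the faces $x=.50$ and $x=.62$ this gives, respectively,
\begin{align*}
\Phi_1&\ge3.226-2.507-.015+.198-.222-.094>.5,\\
\Phi_1&\le1.162-1.718-0+.242-.099-.042<-.4.
\end{align*}

In every row the two entries under each $\Phi_k$ have opposite signs. The Poincar\'e--Miranda theorem gives a common zero. Since the bounds are nonzero, it lies on no face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{principal} gives one metric, Proposition~\ref{two} gives four, and Proposition~\ref{three} gives thirteen. In the interior of each box the numbers $x,u,1$ are distinct. By Lemma~\ref{exact}, the last seventeen metrics are not naturally reductive and have isotropy algebra $\h$. Theorem~\ref{iso} gives the dimensions of the isometry groups.

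The first metric is the only one with isotropy algebra $\su(2)$. In Cases A--E the eigenvalues of $P$ on $\ii(P)^\perp$ have the multiplicities
$$(5,36),\qquad(11,35),\qquad(15,8,20),\qquad(5,6,30),\qquad(12,16,12).$$
So metrics from different cases are not homothetic. Case E contributes a single metric. Within each of Cases A--D the multiplicities are distinct, so our normalization is canonical and the numbers $x_k$ and $\Lambda$ are homothety invariants. In Cases A and B the two values of $x$ differ. Within Case C, and within Case D, the boxes are pairwise disjoint. Hence the eighteen metrics are pairwise non-homothetic.

Finally, none of their isotropy algebras contains one of the algebras \eqref{old}. So none of them is homothetic to a metric in \cite{CCD,CL,CS}.
\end{proof}

\end{document}
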